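\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\def\CC{\mathbb{C}}\def\FF{\mathbb{F}}\def\QQ{\mathbb{Q}}\def\ZZ{\mathbb{Z}}
\def\calO{\mathcal{O}}\def\calL{\mathcal{L}}\def\calN{\mathcal{N}}
\def\calT{\mathcal{T}}\def\calV{\mathcal{V}}\def\calX{\mathcal{X}}\def\calZ{\mathcal{Z}}
\newcommand\frd{\mathfrak{d}}\newcommand\frm{\mathfrak{m}}\newcommand\frp{\mathfrak{p}}
\newcommand\tilJ{\widetilde{J}}
\newcommand\one{\mathbf{1}}
\newcommand\Lten{\otimes^{\mathbb{L}}}
\newcommand{\jiao}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Lie}{Lie}
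\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spf}{Spf}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\mult}{mult}\DeclareMathOperator{\Tor}{Tor}
\newcommand\red{\textup{red}}

\title{Faltings heights and Dedekind zeta functions of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G15; Secondary 11G18, 11R54, 22E35}
\keywords{Zeta functions of orders; Faltings heights; Orbital integrals}

\begin{document}

\begin{abstract}
Let $R$ be an order in a totally real field of degree $n$, and let $k$ be an imaginary quadratic field. Under local conditions at the primes dividing the discriminant of $R$, we compute the height of the cycle of abelian varieties with complex multiplication by $R\otimes\calO_k$ and signature $(1,n-1)$. It is given by the logarithmic derivative at $s=0$ of Yun's zeta function of $R$, twisted by the character of $k$. This extends the Chowla--Selberg formula for non-maximal orders from elliptic curves to every dimension. The proof rests on a local formula for the derivative of Jacquet's orbital integral.
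\end{abstract}

\maketitle

\section{Introduction}
Yun \cite{Y1} attached a Dedekind zeta function to every order in a number field, and showed that its leading term at $s=0$ counts lattices. In this note we interpret the next term, after a quadratic twist. For maximal orders that term is a Faltings height, by the formulas of Chowla--Selberg and Colmez. We show that Yun's function computes heights for non-maximal orders too. From dimension three on, the heights of the abelian varieties do not suffice: the moduli space can have components in characteristic $p$, and the zeta function counts these as well.

\subsection{The $L$-function of an order}\label{intro L}
Let $k\subset\CC$ be an imaginary quadratic field with discriminant $-D$ and character $\eta$. Let $K$ be a totally real field of degree $n\geq2$, and $R\subset K$ an order of discriminant $D_R$. Put $E=K\otimes k$ and $R_k=R\otimes\calO_k$. We assume:
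\begin{itemize}
\item[(H1)] $D_R$ is prime to $D$.
\item[(H2)] If $p$ is inert in $k$ and divides $\#(\calO_K/R)$, then $p$ is odd and each local factor of $R\otimes\ZZ_p$ is generated by one element as a $\ZZ_p$-algebra.
\end{itemize}
Every $R$ satisfies these conditions for infinitely many $k$. For $R=\ZZ[X]/(f)$, condition (H2) only concerns the prime $2$. With $R^\vee=\Hom(R,\ZZ)$, define
\begin{gather*}
L_R(s,\eta)=\sum_{M\subset R^\vee}\frac{\eta(\#R^\vee/M)}{(\#R^\vee/M)^{s}},\\
\lambda(R)=\frac{L'_R(0,\eta)}{L_R(0,\eta)}+\frac12\log(D_RD^{n}),
\end{gather*}
where $M$ runs over the nonzero $R$-submodules. The same formulas with $n=1$ define $\lambda(\ZZ)$.

\subsection{The CM cycle}\label{intro Z}
Let $\calZ_R$ be the stack over $\calO_k[1/D]$ of principally polarized abelian schemes $A$ of dimension $n$ with an action of $R_k$, subject to two conditions. The Rosati involution induces complex conjugation, and the summand $\calL\subset\Lie A$ on which $\calO_k$ acts through the structure map has rank one. Let $h(A)$ be the stable Faltings height for the metric $\|\alpha\|^2=(2\pi)^{-n}|\int\alpha\wedge\overline\alpha|$ on the Hodge bundle.

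The stack $\calZ_R$ has virtual dimension one. At a prime $p$ as in (H2) it may have vertical components in the supersingular locus. There it is a fixed point locus, so it carries the derived structure of W.~Zhang \cite{Z}. Let $v_p$ be the degree of the Hodge bundle on the vertical part of the derived cycle; see \S\ref{ss:vp} for the precise definition. For the other primes put $v_p=0$. The degree and the height of $\calZ_R$ are
\begin{gather*}
\deg\calZ_R=\sum_{A\in\calZ_R(\CC)}\frac1{\#\Aut A},\\
h(\calZ_R)=\frac1{\deg\calZ_R}\Big(\sum_{A\in\calZ_R(\CC)}\frac{h(A)}{\#\Aut A}+\sum_pv_p\log p\Big).
\end{gather*}

\begin{theorem}\label{th:global} Assume \textup{(H1)} and \textup{(H2)}. Then $\deg\calZ_R=2^{-n}nL_R(0,\eta)$, and
\begin{equation}\label{main}
h(\calZ_R)=-\frac2n\lambda(R)+\frac{4-n}2\lambda(\ZZ).
\end{equation}
\end{theorem}

The vertical terms cannot be omitted, already for $n=3$; see Example \ref{ex:3}. When the conductor is split in $k$ they are absent, and we can compute the height of each abelian variety separately. Let $h_0$ be the right side of \eqref{main} for $R=\calO_K$. For an ideal class $[M]$ of $R\otimes\ZZ_p$, let $\tilJ([M],s)$ be its contribution to the normalized local zeta function, as in \cite[\S2.9]{Y1}.

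\begin{theorem}\label{th:single} Assume \textup{(H1)}, and that all primes dividing $\#(\calO_K/R)$ split in $k$. Then for every $A\in\calZ_R(\CC)$,
\begin{equation*}
h(A)=h_0-\frac1n\sum_{\frp}\frac{\tilJ'([T_\frp A],0)}{\tilJ([T_\frp A],0)}.
\end{equation*}
Here $\frp$ runs over the primes of $k$ dividing $\#(\calO_K/R)$, and $T_\frp A$ is the $\frp$-adic Tate module.
\end{theorem}

In this case $R$ need not be Gorenstein.

For $R=\calO_K$, formula \eqref{main} is a known case of Colmez's conjecture \cite{Co}. It follows from the averaged formula of \cite{AGHM} and \cite{YZ}; see \cite{YY} and \cite{BHKRY}. We use this case in the proof. For elliptic curves, non-maximal orders were treated by Nakkajima and Taguchi \cite{NT}, and Kaneko \cite{Ka} expressed the answer through the zeta function of the order. Wei \cite{We} proved an analog for Drinfeld modules of any rank. The local identity behind our degree formula is due to Cai and Cui \cite{CC}.

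Cycles like $\calZ_R$ make up the fixed loci of Hecke correspondences. Their heights enter the arithmetic Lefschetz trace formula proposed by Chen, Lu and Zhang \cite{CLZ}, which should relate heights to derivatives of adjoint $L$-functions; see \cite{Wa} for function fields. We know \cite{CLZ} only through its announcement, and there may be some overlap with that work in progress. We treat neither its spectral side nor other signatures.

\subsection{Method of proof}
The main step is a local identity, Theorem \ref{th:local}. The local zeta function of $R$ is a germ of the Jacquet--Rallis orbital integral as the vector $u$ tends to zero. On the geometric side, the special divisor of $u$ then measures the line bundle $\calL$. Passing to the limit in the arithmetic fundamental lemma \cite{Z}, \cite{Zh} therefore gives the supersingular part of the height. This misses the CM points with non-supersingular reduction. For these we prove a Kronecker limit formula (Proposition \ref{p:KL}), and we match it with the \emph{subleading} terms in the germ expansion of the ordinary fundamental lemma. The two parts add up to the derivative of the zeta function.

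Germ expansions of Jacquet--Rallis integrals were used by Xiao \cite{X}, on whose work \cite{CC} is based. The idea of obtaining a local height from special divisors with $u\to0$ is due to R.~Chen \cite{Ch}, who applied it to the Kudla--Rapoport formula.

\section{Local study of heights}\label{s:local}

\subsection{The setup}\label{ss:setup}
In this section and the next, $k,K,E,R$ denote local objects. Thus $k$ is either $\QQ_p\times\QQ_p$, and we put $\eta=1$, or the unramified quadratic extension of $\QQ_p$, and we put $\eta=-1$. Let $K=\prod_{i\in B}K_i$ be a product of $p$-adic fields of total degree $n$, and $R\subset K$ an order. If $\eta=-1$, we assume that $p$ is odd and that each local factor of $R$ is generated by one element. Put $E=K\otimes k=\prod E_i$ and $R_k=R\otimes\calO_k$.

Let $e_i$, $n_i$ and $\ord_i$ be the ramification index, residue degree and normalized valuation of $K_i$. Let $\frd$ generate the different of $K$. We write $[M:M']$ for relative $\ZZ_p$-length, $M^\vee$ for the trace dual of a lattice $M\subset K$, and $\delta=[\calO_K:R]$. Haar measures on tori give volume one to the maximal compact subgroup. By \cite[Theorem 2.5]{Y1},
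\begin{equation}\label{ZR}
Z(t):=\sum_{M\subset R^\vee}t^{[R^\vee:M]}=\frac{P_R(t)}{\prod_{i\in B}(1-t^{n_i})}
\end{equation}
for a polynomial $P_R$, the sum being over fractional $R$-ideals. We put
\[
\tilJ_R(s,\eta)=p^{\delta s}P_R(\eta p^{-s}).
\]
For $R=\ZZ_p[\gamma]$ this is a normalization of Jacquet's orbital integral of $\gamma$, twisted by the character of $k$; see \cite[Lemma 4.5]{Y1} and \cite{CC}.

\subsection{Hermitian lines}\label{ss:herm}
Write $B=I\sqcup\Sigma$, where $i\in I$ if $E_i$ is a field, that is, if $\eta^{n_i}=-1$. A \emph{hermitian line} is a free $E$-module $V=\bigoplus V_i$ of rank one with a nondegenerate $E$-valued hermitian form $\jiao{\ ,\ }$. For $j\in\Sigma$ we have $E_j=K_j\times K_j$ and $V_j=V_j^+\oplus V_j^-$. For a generator $u$ of $V$, put
\[
b_i(u)=n_i\big(1+\ord_i(\frd\jiao{u,u})\big).
\]
Hermitian lines are classified by the signs $\epsilon_i(V)=(-1)^{b_i(u)}$, $i\in I$. Let $V^{(i)}$ be obtained from $V$ by changing $\epsilon_i$.

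Duals of $\calO_k$-lattices in $V$ are taken with respect to $\Tr_{E/k}\jiao{\ ,\ }$. Call $V$ \emph{even} if it contains a self-dual $\calO_k$-lattice, and \emph{odd} otherwise. The lines $V$ and $V^{(i)}$ have opposite parity, and there are no odd lines when $I=\varnothing$.

Let $T=\{y\in E\mid y\overline y=1\}$. Its quotient by the maximal compact subgroup $T_c$ is $\ZZ^\Sigma$. Choose a complement $\Lambda=\prod_{j\in\Sigma}\Lambda_j$ to $T_c$, with $\Lambda_j\subset E_j^\times$. Let $X(V)$ be the set of self-dual $R_k$-lattices in $V$, and
\[
\calX(V)=\Lambda\backslash X(V),\qquad \calX=\bigsqcup_V\calX(V).
\]
These last two sets are finite. Indeed, $L\in X(V)$ has bounded index in $\calO_EL$, and the $\calO_E$-lattices at bounded distance from their duals form finitely many $\Lambda$-orbits.

\subsection{The invariant $\ell$}\label{ss:ell}
Let $C=\CC_p$, with valuation $v(p)=1$. For a homomorphism $\tau:E\to C$ with restriction $\sigma$ to $k$, consider the CM type
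\[
\Phi_\tau=\{\tau\}\cup\{\phi\mid \phi|_k=\overline\sigma,\ \phi\neq\overline\tau\}.
\]
By \cite[Theorem B]{SW1}, the functor $G\mapsto(T_pG,\Lie G\otimes C)$ identifies $p$-divisible groups over $\calO_C$ with pairs consisting of a lattice $L$ and a subspace of $L\otimes C$, compatibly with duality. (We trivialize Tate twists.) So an $\calO_k$-lattice $L$ in $V$, or in an $E$-submodule of $V$, defines a group $G_L=G_{L,\tau}$ whose subspace is the sum of the $\Phi_\tau$-eigenlines. The hermitian form identifies the dual of $G_L$ with $G_{L^\vee}$, conjugating the action of $\calO_k$.

The $\sigma$-part of $\Lie G_L$ is an $\calO_C$-lattice $\calL_\tau(L)$ in the line $V\otimes_{E,\tau}C$. Given a generator $x$ of $V$, write $\calL_\tau(L)=a^{-1}\calL_\tau(\calO_Ex)$ and put $\ell_\tau(L,x)=v(a)$. Then $\ell_\tau(L,yx)=\ell_\tau(L,x)+v(\tau y)$ for $y\in E^\times$. Hence
\begin{equation}\label{def ell}
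\ell_i(L)=\frac12\sum_{\tau:E_i\to C}\Big(\ell_\tau(L,x)-\frac12v\big(\tau(\frd\jiao{x,x})\big)\Big)
\end{equation}
is independent of $x$ and is $T$-invariant. Put $\ell(L)=\sum_{i\in B}\ell_i(L)$. By transport of structure, $\ell_\tau(L,x)$ depends only on the Galois orbit of $\tau$.

For a finite flat $\calO_k$-module scheme $H$ over $\calO_C$, let $\deg H$ be the length of its cotangent module $\omega_H$, where $\calO_C/p$ has length one. Let $\deg_\sigma H$ be the length of the $\sigma$-part of $\omega_H$, and $\htt_\sigma H$ the length of $H(C)\otimes_{\calO_k,\sigma}\calO_C$. We use the following standard facts \cite{Ra}, \cite{Fg}.
\begin{itemize}
\item[(a)] The functor $H\mapsto\omega_H$ is exact.
\item[(b)] $\deg_\sigma H+\deg_\sigma H^D=\htt_\sigma H$, where the Cartier dual $H^D$ has the transposed action.
\item[(c)] If $H\to H'$ is an isomorphism on generic fibers, then $\deg H\leq\deg H'$.
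\end{itemize}
By (a), it suffices to check (b) on Raynaud's vector space schemes, where it is read off from the equations. The next lemma shows that $\ell$ is a local Faltings height.

\begin{lemma}\label{l:height} Let $L\in X(V)$ contain $L_0=\calO_Ex$, and let $H_\tau$ be the kernel of $G_{L_0,\tau}\to G_{L,\tau}$. Then
\[
\sum_{\tau:E\to C}\Big(\frac12[L:L_0]-\deg H_\tau\Big)=-4\ell(L).
\]
\end{lemma}
\begin{proof}
By definition $\deg_\sigma H_\tau=\ell_\tau(L,x)$. The dual isogeny is $G_L\to G_{L_0^\vee}$, and $L_0^\vee=(\frd\jiao{x,x})^{-1}L_0$. Therefore
\[
\deg_{\overline\sigma}H_\tau^D=v(\tau(\frd\jiao{x,x}))-\ell_\tau(L,x).
\]
By (b),
\[
\deg H_\tau=2\ell_\tau(L,x)-v(\tau(\frd\jiao{x,x}))+\htt_{\overline\sigma}H_\tau .
\]
The average of $\htt_{\overline\sigma}H_\tau$ over all $\tau$ is $\frac12[L:L_0]$, and the lemma follows.
\end{proof}

\begin{prop}[Kronecker limit formula]\label{p:KL} For $j\in\Sigma$, an $\calO_k$-lattice $L\subset V$ and a generator $x$ of $V$,
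\[
\frac2{n_j}\ell_j(L)=\sum_\pm\int_{K_j^\times}\big(\one_L(yx_j^\pm)-\one_{\calO_{K_j}}(y)\big)d^\times y-\ord_j(\frd\jiao{x,x}).
\]
\end{prop}
\begin{proof}
Let $\tau$ be one of the $e_jn_j$ embeddings of the factor of $E_j$ that acts on $V_j^+$. By symmetry it suffices to show that
\begin{equation}\label{KL}
\ell_\tau(L,x)=\frac1{e_j}\int_{K_j^\times}\big(\one_L(yx_j^+)-\one_{\calO_{K_j}}(y)\big)d^\times y.
\end{equation}
Both sides increase by one when $x$ is replaced by $px$, so we may assume $\calO_Ex\subset L$.

Write $V=V_j^+\oplus V''$ as an $E$-module, and let $L'=L\cap V_j^+$ and $L''=L\cap V''$. We claim that $\calL_\tau(L)=\calL_\tau(L')$. Let $H$ be the kernel of $G_{L'}\times G_{L''}\to G_L$; the claim is that $\deg_\sigma H=0$. Let $H'$ and $H''$ be the flat closures of the images of $H$ in the two factors. From the definition of $\Phi_\tau$, the $\sigma$-part of $\omega_{H''}$ and the $\overline\sigma$-part of $\omega_{H'^D}$ vanish. By (a), $\omega_{H^D}$ injects into $\omega_{H'^D}\oplus\omega_{H''^D}$, so $\deg_{\overline\sigma}H^D\leq\deg_{\overline\sigma}H''^D$. The map $H\to H''$ is an isomorphism on generic fibers. Now (c) and (b) give
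\[
\deg H\leq\deg H''=\deg_{\overline\sigma}H''\leq\deg_{\overline\sigma}H,
\]
which proves the claim.

For an $\calO_k$-lattice $N\subset V_j^+$, let $G^1_N$ be the one-dimensional group with Tate module $N$ and type $\{\tau\}$. If $\eta=1$, then $G_N=G_N^1$. If $\eta=-1$, let $\overline Y$ be the group with Tate module $\calO_k$ and type $\{\overline\sigma\}$. We use the equivalence between $p$-divisible groups and minuscule Breuil--Kisin--Fargues modules \cite[Theorem 14.4.1]{SW2}. The module of $G^1_N$ has trivial Hodge filtration in the $\overline\sigma$-part, and that of $\overline Y$ in the $\sigma$-part. Their tensor product over $\calO_k\otimes A_{\inf}$ is therefore minuscule. Comparing Tate modules and types, it is the module of $G_N$. So in both cases $\calL_\tau(N)$ is the tensor product of $\Lie G^1_N$ with a fixed invertible module, functorially in $N$.

It follows that $\ell_\tau(L,x)$ is the degree of the finite subgroup $L'/\calO_{K_j}x_j^+$ of the Lubin--Tate group of $K_j$. This degree is the sum of the valuations of the coordinates of its nonzero points. Put $q=p^{n_j}$. The point $yx_j^+$ with $\ord_j(y)=-m<0$ has valuation
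\[
\frac1{e_jq^{m-1}(q-1)}=\frac1{e_j}\vol(y+\calO_{K_j},d^\times y).
\]
Summing over these points gives \eqref{KL}.
\end{proof}

\subsection{The Rapoport--Zink space}\label{ss:RZ}
Suppose $\eta=-1$. Let $W=W(\overline\FF_p)\subset\calO_C$ and fix $\sigma:\calO_k\to W$. Let $\calN$ be the unitary Rapoport--Zink space of signature $(1,n-1)$ over $W$, with supersingular framing object $\mathbb X$ \cite{KR}. It is formally smooth of relative dimension $n-1$. The $\sigma$-part of the Lie algebra of the universal group is a line bundle $\calL$. Let $\overline Y$ be the canonical group of signature $(0,1)$ over $W$.

The $\calO_k$-linear quasi-homomorphisms $\overline Y_{\overline\FF_p}\to\mathbb X$ form the hermitian $k$-space of dimension $n$ that has no self-dual lattice. Given an odd line $V$, we identify it with this space. Then $E$ acts on $\mathbb X$ by quasi-endomorphisms and $T$ acts on $\calN$. For $0\neq u\in V$, the locus $Z(u)$ where $u$ lifts to a homomorphism is a Cartier divisor \cite{KR}. Let $\calN^R=\calN^R(V)$ be the locus where $R_k$ acts by endomorphisms.

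Suppose first that $R=\ZZ_p[\alpha]$ is local. Since $I\ne\varnothing$, its residue field has odd degree. Choose $\xi\in\calO_k^\times$ with $\overline\xi=-\xi$. Then $\alpha\pm\xi$ are units, and $g=(\alpha+\xi)/(\alpha-\xi)$ lies in $T$ and generates $R_k$ over $\calO_k$. So $\calN^R$ is the fixed locus of $g$. Its derived structure is given by the $T$-equivariant coherent sheaves
\[
\calT_a=\Tor_a^{\calO_{\calN\times\calN}}(\calO_{\textup{graph}(g)},\calO_{\textup{diagonal}}),\qquad a\geq0.
\]
In general, write $R=\prod R_\frm$ with $R_\frm$ local. Over $\calN^R$ the universal group splits accordingly. Exactly one factor has signature $(1,*)$, and the others have the form $\overline Y\otimes L$ with $L$ self-dual. So $\calN^R$ is empty unless exactly one $V_\frm$ is odd, and then
\begin{equation}\label{prod}
\calN^R(V)=\calN^{R_\frm}(V_\frm)\times\prod_{\frm'\neq\frm}X(V_{\frm'}).
\end{equation}
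We pull back the sheaves $\calT_a$ from the first factor.

\begin{lemma}\label{l:RZ} Let $V$ be odd, and let $\Gamma\subset T$ be discrete, cocompact and torsion-free.
\begin{enumerate}
\item The irreducible components of $\calN^R_{\red}$ are projective and form finitely many $\Gamma$-orbits. The action of $\Gamma$ is free and properly discontinuous.
\item The element $p$ generates an ideal of definition of $\calN^R$.
\item The generic fiber of $\calN^R$ is reduced of dimension zero. For $a>0$ the sheaf $\calT_a$ is killed by a power of $p$.
\item As a $T$-set, $\calN^R(\calO_C)$ is the set of pairs $(\tau,L)$, where $\tau:E_i\to C$ extends $\sigma$ for some $i\in I$, and $L\in X(V^{(i)})$. The group at the point $(\tau,L)$ is $G_{L,\tau}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \cite{VW}, $\calN_{\red}$ has a locally finite stratification indexed by the lattices $Q\subset V$ with $pQ^\vee\subset Q\subset Q^\vee$, and the strata have projective closures. A stratum meeting $\calN^R$ has an $R_k$-stable index $Q$; by \eqref{prod} it suffices to see this for local $R$, where the stratum is preserved by $g$. As in \S\ref{ss:herm}, these $Q$ form finitely many $\Gamma$-orbits, and $\Gamma$ permutes them freely.

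(2) Otherwise there is a map $\Spf\kappa[[w]]\to\calN^R$, with $\kappa$ algebraically closed of characteristic $p$, that does not factor through $\calN_{\red}$. It gives a $p$-divisible group $G$ over $\kappa[[w]]$ with an action of $R_k$. The isocrystal of $G$ has one summand for each field factor $E'$ of $E$, of rank $[E':\QQ_p]$. This summand is isoclinic at both points, because the rank of each slope part is divisible by $[E':\QQ_p]$. Its determinant has constant slope. Hence $G$ has constant slope $\frac12$, and so is isogenous to a constant group \cite{OZ}. By rigidity the framing of $G$ is then defined over $\Spec\kappa[[w]]$. This scheme is reduced, so the map factors through $\calN_{\red}$, a contradiction.

(3) We may assume that $R$ is local. The period map from the generic fiber of $\calN$ to $\mathbb P^{n-1}$ is \'etale and equivariant \cite{RZ}. Since $g$ has $n$ distinct eigenvalues, its graph meets the diagonal transversally in the generic fiber.

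(4) Let $G$ be the group at a point of $\calN^R(\calO_C)$. Its Tate module is a self-dual $R_k$-lattice $L$ in a hermitian line $V'$. Its type is $\Phi_\tau$ for some $\tau:E_i\to C$ extending $\sigma$, so $G=G_{L,\tau}$. Each field factor of $E$ cuts out an isoclinic isogeny factor of the special fiber. Counting dimensions shows that all these factors have slope $\frac12$ if and only if $i\in I$. For $j\neq i$, the $j$-th isogeny factor of $G$ is isogenous to a power of $\overline Y$, so $V'_j\cong V_j$. As $V'$ is even and $V$ is odd, $V'\cong V^{(i)}$.

Conversely, let $(\tau,L)$ be a pair as in the statement. Modulo $p$, the group $G_{L,\tau}$ is isogenous to a constant group \cite[Theorem 5.1.4]{SW1}, which is supersingular. Its space of quasi-homomorphisms from $\overline Y$ is odd and agrees with $V^{(i)}$ away from $i$, so it is isomorphic to $V$. The framings compatible with $E$ therefore form a $T$-torsor. Two framings give the same point exactly when they differ by the stabilizer of $L$. Finally, two lattices give isomorphic polarized groups with $R_k$-action exactly when they lie in one $T$-orbit.
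\end{proof}

\subsection{The vertical degree}\label{ss:d}
By the lemma, $\Gamma\backslash\calN^R$ is a formal algebraic space, proper over $\Spf W$. Let $\calT_a^{\textup{tors}}$ be the $p$-power torsion of $\calT_a$. The \emph{vertical part} of the derived fixed locus is the class $\calV=\sum_a(-1)^a[\calT_a^{\textup{tors}}]$ in the Grothendieck group of coherent sheaves on $\Gamma\backslash\calN^R_{\red}$. The normalized degree of $\calL$ on it is
\[
d(V)=\frac{\chi(\calV)-\chi(\calV\otimes\calL^{-1})}{\vol(\Gamma\backslash T)}.
\]
Proposition \ref{p:odd} will show that $d(V)$ depends neither on $\Gamma$ nor on $g$.

\begin{theorem}\label{th:local} In the situation of \S\ref{ss:setup}, we have $\tilJ_R(0,\eta)=\#\calX$ and
\begin{equation}\label{local}
\frac{\tilJ'_R(0,\eta)}{\log p}=\sum_{L\in\calX}\ell(L)+\sum_{V\textup{ odd}}d(V).
\end{equation}
\end{theorem}

The first equality is the result of \cite{CC}. Our proof of the second, in \S\ref{s:oi}, recovers it.

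\begin{exam}\label{ex:3}
Let $\eta=-1$. First take $R=\ZZ_p+p^a\ZZ_p^2$. Then $\calN_{\red}$ is a point, so there is no vertical term. For $a=1,2$, the polynomial $P_R$ is $1-t+pt^2$ and $1-t+pt^2-pt^3+p^2t^4$. Comparing successive values of $a$ in \eqref{local}, a self-dual lattice whose order is exactly $R_k$ has
\begin{equation}\label{NT}
\ell_1(L)=\ell_2(L)=0,\quad\frac1{p+1}-\frac12,\quad\frac1p-1\qquad(a=0,1,2).
\end{equation}
This agrees with \cite{NT}.

Now take $R=\ZZ_p[X]/(X^3-p^2X)$, so that $K=\QQ_p^3$ and $\delta=3$. By \cite[Proposition 4.13]{Y1}, $R$ has $1,1,p+1,p^2+p+1$ ideals of colength $0,1,2,3$. The functional equation then gives
\[
P_R=1-2t+(p+1)t^2+(p^2-2p)t^3+(p^2+p)t^4-2p^2t^5+p^3t^6.
\]
So $\#\calX=p^3+2p^2+4p+4$, and the left side of \eqref{local} is $8-5p^2-3p^3$.

For $L\in\calX$, let $a\leq2$ be minimal such that $(p^a,0,0)$ preserves $L$. Splitting off a vector of norm one orthogonal to $V_1$, we see that $\ell_1(L)$ is given by \eqref{NT}. There are $p+2$ lattices with $a=0$, by the rank two case. Those with $a=2$ are the free $R_k$-modules, which form one $T$-orbit of size $p(p+1)^2$. The remaining $2p+2$ have $a=1$. The indices $2$ and $3$ behave in the same way. Hence $\sum\ell(L)=6-3p^2-3p^3$, and $\sum d(V)=2(1-p^2)\neq0$.
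\end{exam}

\section{Orbital integrals and local heights}\label{s:oi}

We now prove Theorem \ref{th:local}. A vector of $V$ is called \emph{small} if it lies in a sufficiently small neighborhood of zero.

\subsection{Divisor sums}
For $\beta\in K^\times$, put $m(\beta)=[R^\vee:\beta R]$ and
\[
\Theta_\beta(t)=\sum_{\beta\in M\subset R^\vee}t^{[R^\vee:M]},\qquad F_\beta(z)=e^{m(\beta)z/2}\,\Theta_\beta(\eta e^{-z}).
\]
The sum is over a finite set of fractional $R$-ideals. The involution $M\mapsto\beta M^\vee$ of this set shows that $F_\beta(-z)=\eta^{m(\beta)}F_\beta(z)$. If $\beta=\jiao{u,u}$ for a generator $u$ of $V$, then
\[
m(\beta)=2\delta+\sum_{i\in B}(b_i(u)-n_i).
\]
For $\eta=-1$ this is the relative $\calO_k$-length of $(R_ku)^\vee$ and $R_ku$. So $F_\beta$ is an even or odd function according as $V$ is even or odd. The function $\Theta_\beta$ is a Jacquet--Rallis orbital integral, and we need the following known results about it.

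\begin{theorem}[Fundamental lemmas]\label{th:FL} Let $u$ generate $V$, and put $\beta=\jiao{u,u}$.
\begin{enumerate}
\item If $V$ is even, then $F_\beta(0)=\#\{L\in X(V)\mid u\in L\}$.
\item If $V$ is odd, then $\calN^R\cap Z(u)$ is a proper scheme, and
\[
F'_\beta(0)=\sum_a(-1)^a\chi\big(\calT_a\Lten_{\calO_\calN}\calO_{Z(u)}\big).
\]
\end{enumerate}
\end{theorem}

We explain how to obtain this form from the literature. The function $F_\beta$ is a product over the local factors of $R$, so by \eqref{prod} we may assume that $R$ is local. If $R_k=R\times R$, then the self-dual lattices are the $M\oplus M^\vee$, and (1) is immediate. Otherwise $R=\ZZ_p[\alpha]$, and (1) is the Jacquet--Rallis fundamental lemma for Lie algebras \cite{Y2}, \cite{BP}, applied to $(\alpha,u)$.

Part (2) is the semi-Lie algebra version of the arithmetic fundamental lemma for $(g,u)$. It was proved by W.~Zhang \cite{Z} for $p$ large relative to $n$, and by Z.~Zhang \cite{Zh} for all odd $p$. The matching orbit lives on the vector space $K$: it consists of multiplication by $g$ on $K\otimes k$, the vector $\beta$ and the covector $\Tr_{K/\QQ_p}$. Its orbital integral is a sum over the lattices $M\subset K$ such that $g$ preserves $M\otimes\calO_k$, $\beta\in M$ and $\Tr M\subset\ZZ_p$. These are the lattices counted by $\Theta_\beta$. With the transfer factor, the intersection number is
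\[
-\sum_M(-1)^{[M:\beta R]}[M:\beta R],
\]
which equals $F_\beta'(0)$ by the involution above.

Next we express $\tilJ_R$ through the behavior of $F_\beta$ near $\beta=0$. Put $z=s\log p$ and write $\tilJ_R(s,\eta)=J_0+J_1z+O(z^2)$. For $S\subset\Sigma$, let $D_S=\prod_{j\in S}n_j\,\partial/\partial b_j$.

\begin{lemma}\label{l:germ} For each $V$ there is a polynomial $U_V$ in variables $(b_i)_{i\in B}$, of degree at most one in each variable, such that for small generators $u$ and $\beta=\jiao{u,u}$,
\[
U_V(b(u))=\begin{cases}F_\beta(0)&\textup{if $V$ is even,}\\ F'_\beta(0)&\textup{if $V$ is odd.}\end{cases}
\]
These polynomials satisfy
\begin{align}
J_0&=\sum_{V\textup{ even}}D_\Sigma U_V,\label{J0}\\
J_1+\frac{J_0}2\sum_{i\in B}b_i&=\sum_{V\textup{ odd}}D_\Sigma U_V+\sum_{V\textup{ even}}\sum_{j\in\Sigma}\frac{n_j}2D_{\Sigma-\{j\}}U_V.\label{J1}
\end{align}
\end{lemma}
\begin{proof}
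For $y\in K^\times$ write $|y|=\sum n_i\ord_i(y)$. Grouping ideals into classes as in \cite[Lemma 2.10]{Y1},
\[
\Theta_\beta(t)=\sum_{[M]}\frac{t^{[R^\vee:M]}}{\vol(\Aut M)}\int_{K^\times}\one_{M^\vee}(y)\one_M(\beta/y)\,t^{|y|}d^\times y.
\]
Omitting the factor $\one_M(\beta/y)$ gives $Z(t)$. For a Schwartz function $\phi$ on $K_i$, let $\zeta(\phi,t)$ be the rational function $\int\phi(y)t^{|y|}d^\times y$. For small $\beta\in K_i^\times$,
\[
\int_{K_i^\times}\phi_1(y)\phi_2(\beta/y)t^{|y|}d^\times y=\phi_2(0)\zeta(\phi_1,t)+t^{|\beta|}\phi_1(0)\zeta(\phi_2,t^{-1}).
\]
This is clear if $\phi_1(0)\phi_2(0)=0$, and it is a geometric sum if both functions are $\one_{\calO_{K_i}}$. Schwartz functions on $K$ are sums of products. Hence for small $\beta=\jiao{u,u}$,
\[
\Theta_\beta(t)=\sum_{S\subset B}Z_S(t)\,t^{b_S(u)},\qquad b_S=\sum_{i\in S}b_i,
\]
with rational functions $Z_S$ independent of $V$ and $u$, and $Z_\varnothing=Z$.

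Put $Z_S^*(z)=e^{(\delta-\sum n_i/2)z}Z_S(\eta e^{-z})$. For arbitrary real $b$, define
\[
F_V(z,b)=\sum_{S\subset B}\Big(\prod_{i\in S\cap I}\epsilon_i(V)\Big)e^{(b_{B-S}-b_S)z/2}Z^*_S(z).
\]
Then $F_V(z,b(u))=F_\beta(z)$ for small $u$. The Laurent coefficients of $F_V$ at $z=0$ are polynomials in $b$, and the points $b(u)$ are Zariski dense. So $F_V$ is holomorphic at $z=0$ and has the parity of $V$. Define $U_V$ by $F_V=U_V+O(z^2)$ for even $V$, and $F_V=zU_V+O(z^3)$ for odd $V$. The equation $\partial^2F_V/\partial b_i^2=z^2F_V/4$ gives the bound on degrees.

Now sum over $V$, which removes the terms with $S\cap I\neq\varnothing$. Then apply $\prod_{j\in\Sigma}n_j(\partial/\partial b_j+z/2)$, which removes those with $S\cap\Sigma\neq\varnothing$. By \eqref{ZR}, what remains is
\[
e^{b_Bz/2}\,\tilJ_R(s,\eta)\prod_{i\in I}\frac1{\cosh(n_iz/2)}\prod_{j\in\Sigma}\frac{n_jz/2}{\sinh(n_jz/2)}.
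\]
The two products are $1+O(z^2)$. The coefficients of $z^0$ and $z^1$ give \eqref{J0} and \eqref{J1}.
\end{proof}

\subsection{Extracting coefficients}\label{ss:box}
Write $u=u_I+u_\Sigma$. Fix $u_I$, and let all components $u_j^\pm$, $j\in\Sigma$, tend to zero. By the bound on degrees,
\[
D_\Sigma U_V=\lim\ U_V(b(u))\Big/\prod_{j\in\Sigma}\ord_j\jiao{u,u}.
\]
We evaluate such limits as follows. Let $\phi$ be a bounded function on $Tu_I\times V_\Sigma$. Suppose that it vanishes when the second variable is outside a compact set, and equals a constant $\phi_0$ when that variable is near zero. Then for $\Gamma$ as in Lemma \ref{l:RZ},
\begin{equation}\label{box}
\vol(\Gamma\backslash T)\sum_{\gamma\in\Gamma}\phi(\gamma u)=(\phi_0+o(1))\prod_{j\in\Sigma}\ord_j\jiao{u,u}.
\end{equation}
Indeed, $\Gamma$ embeds in $T/T_c=\ZZ^\Sigma$ with index $\vol(\Gamma\backslash T)$. The nonzero terms lie in a box with sides $\ord_j\jiao{u,u}+O(1)$, and they equal $\phi_0$ except within a bounded distance of its boundary.

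\begin{prop}\label{p:even} If $V$ is even, then $D_\Sigma U_V=\#\calX(V)$, and for $j\in\Sigma$,
\[
\frac{n_j}2D_{\Sigma-\{j\}}U_V=\sum_{L\in\calX(V)}\Big(\ell_j(L)+\frac{b_j}2\Big).
\]
\end{prop}
\begin{proof}
Choose representatives $L$ for $\calX(V)$, and take $u$ so small that $\calO_Eu$ lies in all of them. By Theorem \ref{th:FL}(1),
\[
U_V(b(u))=\sum_L\sum_{\gamma\in\Lambda}\one_L(\gamma u).
\]
The first assertion follows from \eqref{box}. For the second, we also keep $u_j$ fixed, and count in the same way in the remaining directions. We get
\[
D_{\Sigma-\{j\}}U_V(b(u))=\sum_L\sum_{\gamma\in\Lambda_j}\one_L(\gamma u_j).
\]
Since $T_c$ permutes $\calX(V)$, we may average over it and replace the inner sum by
\[
\int_{K_j^\times}\one_L(yu_j^++y^{-1}u_j^-)\,d^\times y=1+\sum_\pm\int_{y\notin\calO_{K_j}}\one_L(yu_j^\pm)\,d^\times y.
\]
By Proposition \ref{p:KL} with $x=u$, this equals $(2\ell_j(L)+b_j(u))/n_j$.
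\end{proof}

We turn to odd $V$. For a point $\mathsf z\in\calN^R(\calO_C)$, let $\mult_{\mathsf z}(u)$ be the valuation at $\mathsf z$ of a local equation of $Z(u)$.

\begin{lemma}\label{l:mult} Let $i\in I$ and $L\in X(V^{(i)})$. If $u_i\neq0$, then $\mult_{(\tau,L)}(u)$ is finite, and is unchanged on adding to $u$ an element of a fixed neighborhood of zero in $V_\Sigma$. If moreover $u$ is small, then
\[
\sum_{\tau:E_i\to C,\ \tau|_k=\sigma}\mult_{(\tau,L)}(u)=\ell_i(L)+\frac{b_i(u)}2+c(K_i),
\]
where the constant $c(K_i)$ depends only on the field $K_i$.
\end{lemma}
\begin{proof}
The point $(\tau,L)$ is defined over the ring of integers of a finite extension of $W[1/p]$. A small $u$ is a homomorphism modulo $p$, so it induces a map of Dieudonn\'e crystals over that ring. The Hodge filtration of $\overline Y$ is the $\sigma$-part of its crystal. Let $\theta(u)\in\calL_\tau(L)$ be the image of a fixed generator of it. As $p$ is odd, Grothendieck--Messing theory applies to the ideal $(p)$. It says that $u$ lifts modulo $a\in(p)$ if and only if $\theta(u)\in a\calL_\tau(L)$. So for small $u$, the multiplicity is the valuation of $\theta(u)$ relative to $\calL_\tau(L)$.

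The map $\theta$ extends linearly to $V$ and satisfies $\theta(yu)=\tau(y)\theta(u)$ for $y\in E$. It is nonzero, since $V$ spans the $\sigma$-part of the isocrystal of $\mathbb X$. So its kernel is $\bigoplus_{j\neq i}V_j$. Thus small elements of $V_\Sigma$ lift to characteristic zero, and no $u$ with $u_i\neq0$ does. This proves the first assertion.

Let $x$ generate $V^{(i)}$, and let $\nu(u,x)$ be the valuation of $\theta(u)$ relative to $\calL_\tau(\calO_Ex)$. For small $u$ the multiplicity is $\ell_\tau(L,x)+\nu(u,x)$. Consider
\[
\nu(u,x)-\frac12v\big(\tau(\jiao{u_i,u_i}/\jiao{x_i,x_i})\big).
\]
Since $E_i$ is a field, this is unchanged when $u_i$ or $x_i$ is multiplied by an element of $E_i^\times$. It is computed from the single group $G_{\calO_{E_i}x_i}$ with its quasi-polarization. Changing the quasi-polarization multiplies both hermitian forms by the same element of $K_i^\times$. So the displayed number depends only on $(K_i,\tau)$. Finally, the summand in \eqref{def ell} is the same for all $\tau:E_i\to C$, because they form one Galois orbit. Its sum over the $\tau$ extending $\sigma$ is therefore $\ell_i(L)$, and the formula follows.
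\end{proof}

\begin{prop}\label{p:odd} If $V$ is odd, then
\[
D_\Sigma U_V=d(V)+\sum_{i\in I}\sum_{L\in\calX(V^{(i)})}\Big(\ell_i(L)+\frac{b_i}2+c(K_i)\Big).
\]
\end{prop}
\begin{proof}
By d\'evissage, $\calV$ is the pushforward of a finite sum $\sum a_Y[\calO_Y]$, where the $Y$ are integral projective subschemes of $\calN^R_{\red}$. By Lemma \ref{l:RZ}(3), the rest of $\sum(-1)^a[\calT_a]$ is $\calT_0/\calT_0^{\textup{tors}}$, which is locally a reduced finite flat $W$-algebra. Hence Theorem \ref{th:FL}(2) gives $U_V(b(u))=\sum_{\gamma\in\Gamma}\phi(\gamma u)$, where
\[
\phi(u)=\sum_Ya_Y\chi(\calO_Y\Lten\calO_{Z(u)})+\sum_{\mathsf z}\mult_{\mathsf z}(u)
\]
and $\mathsf z$ runs over representatives for $\Gamma\backslash\calN^R(\calO_C)$.

The normal bundle of $Z(u)$ is $\calL|_{Z(u)}$ (compare \cite{Ho}). Indeed, on the first infinitesimal neighborhood of $Z(u)$, the Grothendieck--Messing obstruction to lifting $u$ is a section of $\calL$ whose zero scheme is exactly $Z(u)$. It gives a surjection, hence an isomorphism, from $\calL^{-1}|_{Z(u)}$ to the conormal bundle. Therefore
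\[
\chi(\calO_Y\Lten\calO_{Z(u)})=\begin{cases}\chi(\calO_Y)-\chi(\calL^{-1}|_Y)&\textup{if }Y\subset Z(u),\\ \chi(\calO_{Y\cap Z(u)})&\textup{otherwise.}\end{cases}
\]
This vanishes for $u$ outside a compact set. It depends only on $u$ modulo the lattice of vectors that are homomorphisms over all of $Y$.

Together with Lemma \ref{l:mult}, this shows that $\phi$ satisfies the hypotheses of \eqref{box} when $u_I$ is small. So $D_\Sigma U_V=\phi_0/\vol(\Gamma\backslash T)$. The terms indexed by $Y$ contribute $d(V)$. The other terms are given by Lemma \ref{l:RZ}(4) and Lemma \ref{l:mult}. Here we use that the sum of a $T$-invariant function over $\Gamma\backslash X(V^{(i)})$ is $\vol(\Gamma\backslash T)$ times its sum over $\calX(V^{(i)})$.
\end{proof}

\subsection{Proof of Theorem \ref{th:local}}
Proposition \ref{p:even} and \eqref{J0} give $J_0=\#\calX$. Now insert Propositions \ref{p:even} and \ref{p:odd} into \eqref{J1}. For each $i\in I$, the line $V^{(i)}$ runs over the even lines as $V$ runs over the odd ones. The terms containing the $b_i$ cancel, and we obtain
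\begin{equation}\label{almost}
J_1=\sum_{L\in\calX}\ell(L)+\sum_{V\textup{ odd}}d(V)+\#\calX\sum_{i\in I}c(K_i).
\end{equation}
To find $c(K_i)$, apply \eqref{almost} to the order $\calO_{K_i}$, which is generated by one element. In that case $J_1=0$, and $\calX$ consists of one lattice $\calO_Ex$ with $\frd\jiao{x,x}$ a unit, so $\ell=0$. Moreover $\calN^R_{\red}$ is finite, because the Dieudonn\'e lattices of its points are fractional ideals of $\calO_E\otimes W$ in a bounded range. So $d(V)=0$. It follows that $c(K_i)=0$, and \eqref{almost} becomes \eqref{local}. \qed

\section{Heights of CM cycles}

We return to the notation of the introduction. By (H1), $\calO_E=\calO_K\otimes\calO_k$. Put $R_p=R\otimes\ZZ_p$. The Euler product and the relation $D_R=\#(\calO_K/R)^2D_{\calO_K}$ give
\begin{equation}\label{Euler}
\frac{D_R^{s/2}L_R(s,\eta)}{D_{\calO_K}^{s/2}L_{\calO_K}(s,\eta)}=\prod_p\tilJ_{R_p}(s,\eta(p)).
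\end{equation}
Here and below, $p$ runs over the primes dividing $\#(\calO_K/R)$. At each of them we are in the situation of \S\ref{ss:setup}.

\subsection{The height of one abelian variety}
Let $A\in\calZ_R(\CC)$. Its CM type is $\Phi_\tau$ for one of the $n$ embeddings $\tau:E\to\CC$ that extend $k\subset\CC$. The Riemann form on $V=H_1(A,\QQ)$ is $\Tr_{E/\QQ}(\jiao{\ ,\ }/\sqrt{-D})$ for a hermitian form $\jiao{\ ,\ }$, whose signs at the real places of $K$ are prescribed by $\tau$. The functor $A\mapsto L=H_1(A,\ZZ)$ identifies the objects of type $\Phi_\tau$ with the self-dual $R_k$-lattices in hermitian lines having these signs.

Let $L_0$ be the largest $\calO_E$-submodule of $L$, and $A_0\to A$ the corresponding isogeny. By \cite{YY}, \cite{BHKRY}, we have $h(A_0)=h_0$. Choose a number field $F$ over which everything is defined and has good reduction, and let $H$ be the kernel of the isogeny over $\calO_F$. Faltings' isogeny formula \cite[Lemma 5]{Fa} says that
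\[
h(A)-h(A_0)=\frac12\log\#(L/L_0)-\frac{\log\#\omega_H}{[F:\QQ]}.
\]
Under an embedding $\iota:F\to\CC_p$, the $p$-divisible group of $A$ becomes $G_{L_p,\iota\tau}$. As $\iota$ varies, $\iota\tau$ takes each of the $2n$ possible values equally often. Lemma \ref{l:height} gives
\begin{equation}\label{one}
h(A)=h_0-\frac2n\sum_p\ell(L_p)\log p.
\end{equation}

\subsection{Proof of Theorem \ref{th:single}}
Let $p$ split in $k$, and use the local notation of \S\ref{s:local}. Choose a generator $x$ of $V_p$ with $\jiao{x,x}=1$. It identifies $L_p$ with $M\oplus M^\vee$, where $M$ and $M^\vee$ are the Tate modules at the two primes above $p$. By \cite[Lemma 2.10]{Y1}, $\tilJ([M^\vee],s)$ is a constant multiple of
\[
p^{(\delta-[R^\vee:M^\vee])s}\,\zeta(\one_M,p^{-s})/\zeta(\one_{\calO_K},p^{-s}).
\]
For any Schwartz function $\phi$ on $K=\prod K_j$, and $z=s\log p$,
\[
\frac{\zeta(\phi,e^{-z})}{\zeta(\one_{\calO_K},e^{-z})}=\phi(0)+z\sum_jn_j\int_{K_j^\times}\big(\phi-\phi(0)\one_{\calO_{K_j}}\big)d^\times y+O(z^2),
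\]
as one checks on product functions. Also
\[
[R^\vee:M]+[R^\vee:M^\vee]=2\delta+\sum_jn_j\ord_j(\frd).
\]
By Proposition \ref{p:KL}, the logarithmic derivatives of $\tilJ([M],s)$ and $\tilJ([M^\vee],s)$ at $s=0$ therefore add up to $2\ell(L_p)\log p$. The theorem follows from \eqref{one}. \qed

\subsection{Masses}\label{ss:mass}
Let $\mathbf T$ be the norm one torus of $E/K$, viewed over $\QQ$, and let $\mu$ be the volume of $\mathbf T(\QQ)\backslash\mathbf T(\mathbb A_f)$. The definitions of $\calX(V)$ and $\calX$ make sense at every prime $q$; we denote the resulting sets by $\calX(V_q)$ and $\calX_q$. If $q$ divides neither $D$ nor $\#(\calO_K/R)$, then $\#\calX_q=1$. If $q\mid D$, then all places of $K$ above $q$ ramify in $E$, and every local hermitian line contains exactly one self-dual $\calO_E$-lattice.

Fix $p$, a local line $V_p$, and signs at the real places. Global hermitian lines are classified by their local invariants, subject to a single parity condition. Changing the invariant at one place above $D$ reverses the parity and changes no $\#\calX(V_q)$. So, summing over the global lines with the given signs and localization,
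\begin{equation}\label{cp}
\mu\sum_V\prod_{q\neq p}\#\calX(V_q)=\frac\mu2\prod_{q\neq p}\#\calX_q=:c_p.
\end{equation}
In particular this sum depends neither on the signs nor on $V_p$.

Lattices in a fixed $V$, counted modulo $\mathbf T(\QQ)$ with weight $1/\#\Aut$, have mass $\mu\prod_q\#\calX(V_q)$. The same holds one adelic orbit at a time. Hence for every $\mathbf T(\QQ_p)$-invariant function $\phi$ on local lattices,
\begin{equation}\label{mass}
\sum_{A\in\calZ_R(\CC)}\frac{\phi(L_p)}{\#\Aut A}=nc_p\sum_{L\in\calX_p}\phi(L).
\end{equation}
The same count gives $\deg\calZ_R=\frac12n\mu\prod_q\#\calX_q$.

\subsection{The vertical terms}\label{ss:vp}
Let $p$ be inert in $k$. Fix an elliptic curve $A_1$ over $\overline\FF_p$ with an $\calO_k$-action of signature $(0,1)$. For a supersingular point $A$ of $\calZ_R$, the space $\Hom_{\calO_k}(A_1,A)\otimes\QQ$ is a totally positive hermitian line that is odd at $p$, and it determines the polarized isogeny class of $A$. By Rapoport--Zink uniformization (\cite[Chapter 6]{RZ}, \cite[\S7]{Z}), the completion of $\calZ_R\otimes W$ along its supersingular locus is
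\[
\bigsqcup_V\mathbf T(\QQ)\backslash\Big(\calN^{R_p}(V_p)\times{\prod_{q\neq p}}'X(V_q)\Big),
\]
where $V$ runs over all such lines. After adding a level structure prime to $p$, this becomes a finite disjoint union of spaces $\Gamma\backslash\calN^{R_p}$. Each carries the vertical class $\calV$ of \S\ref{ss:d}. We define $v_p$ as the sum of the numbers
\[
-2\big(\chi(\calV)-\chi(\calV\otimes\calL^{-1})\big),
\]
divided by the degree of the level cover. For a fixed $V$, the covolumes of the groups $\Gamma$, divided by that degree, add up to $\mu\prod_{q\neq p}\#\calX(V_q)$. So by \eqref{cp},
\begin{equation}\label{vp}
v_p=-2c_p\sum_{V_p\textup{ odd}}d(V_p).
\end{equation}

\subsection{Proof of Theorem \ref{th:global}}
By Theorem \ref{th:local} and \eqref{Euler},
\[
\frac{\deg\calZ_R}{\deg\calZ_{\calO_K}}=\prod_p\#\calX_p=\frac{L_R(0,\eta)}{L_{\calO_K}(0,\eta)}.
\]
Let $h^-$, $Q$ and $w$ be the relative class number, the Hasse unit index and the number of roots of unity of $E$. Since $E/K$ ramifies at a finite place, the classical count gives $h^-/Q$ objects of each type for $R=\calO_K$, each with $w$ automorphisms. The class number formula gives $L_{\calO_K}(0,\eta)=2^nh^-/Qw$. This proves the degree formula.

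Now combine \eqref{one}, \eqref{mass} and \eqref{vp}, and divide by $\deg\calZ_R=nc_p\#\calX_p$. We get
\[
h(\calZ_R)=h_0-\frac2n\sum_p\frac{\log p}{\#\calX_p}\Big(\sum_{L\in\calX_p}\ell(L)+\sum_{V_p\textup{ odd}}d(V_p)\Big).
\]
By Theorem \ref{th:local}, the summand is the logarithmic derivative of $\tilJ_{R_p}(s,\eta(p))$ at $s=0$. By \eqref{Euler}, the sum is $\lambda(R)-\lambda(\calO_K)$. This is \eqref{main}. \qed

\begin{remark}
We explain why $h(\calZ_R)$ is the normalized arithmetic degree of the Hodge bundle $\omega$ on the whole derived cycle. None of this was used in the proof.

First, $\calZ_R$ has no other vertical components. A family of CM abelian varieties in characteristic $p$ is generically isogenous to a constant one \cite{Oo}. In signature $(1,n-1)$, the reduced Rapoport--Zink spaces are discrete except in the supersingular case at inert primes \cite{BW}. In that case the fixed locus of a maximal order is discrete, as we saw after \eqref{almost}.

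Second, the derived CM cycle is rationally a class of dimension at most one \cite[\S7]{Z}. So $\chi(\calV)-\chi(\calV\otimes\calL^{-1})$ is the degree of $\calL$ on a vertical one-cycle. Finally, the polarization identifies $\omega\otimes\calL^2$ with the determinant of the $\sigma$-part of de Rham homology, which has degree zero on proper curves in the supersingular locus. This accounts for the factor $-2$ in the definition of $v_p$.
\end{remark}

\begin{thebibliography}{BHKRY}

\bibitem[AGHM]{AGHM} F.~Andreatta, E.~Goren, B.~Howard, K.~Madapusi Pera, Faltings heights of abelian varieties with complex multiplication. Ann. of Math. 187 (2018).

\bibitem[BP]{BP} R.~Beuzart-Plessis, A new proof of the Jacquet--Rallis fundamental lemma. Duke Math. J. 170 (2021).

\bibitem[BHKRY]{BHKRY} J.~Bruinier, B.~Howard, S.~Kudla, M.~Rapoport, T.~Yang, Modularity of generating series of divisors on unitary Shimura varieties II: arithmetic applications. Ast\'erisque 421 (2020).

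\bibitem[BW]{BW} O.~B\"ultel, T.~Wedhorn, Congruence relations for Shimura varieties associated to some unitary groups. J. Inst. Math. Jussieu 5 (2006).

\bibitem[CC]{CC} L.~Cai, X.~Cui, Orbital integrals on unitary groups and zeta values. arXiv:2611.29994.

\bibitem[Ch]{Ch} R.~C.~Chen, Co-rank 1 arithmetic Siegel--Weil, I--IV. Preprints, 2024.

\bibitem[CLZ]{CLZ} R.~C.~Chen, W.~Lu, W.~Zhang, Faltings heights and subleading terms of adjoint $L$-functions. Work in progress; lecture at \emph{Gross--Zagier 40 years later}, August 2026.

\bibitem[Co]{Co} P.~Colmez, P\'eriodes des vari\'et\'es ab\'eliennes \`a multiplication complexe. Ann. of Math. 138 (1993).

\bibitem[Fa]{Fa} G.~Faltings, Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern. Invent. Math. 73 (1983).

\bibitem[Fg]{Fg} L.~Fargues, La filtration de Harder--Narasimhan des sch\'emas en groupes finis et plats. J. Reine Angew. Math. 645 (2010).

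\bibitem[Ho]{Ho} B.~Howard, Linear invariance of intersections on unitary Rapoport--Zink spaces. Forum Math. 31 (2019).

\bibitem[Ka]{Ka} M.~Kaneko, A generalization of the Chowla--Selberg formula and the zeta functions of quadratic orders. Proc. Japan Acad. Ser. A 66 (1990).

\bibitem[KR]{KR} S.~Kudla, M.~Rapoport, Special cycles on unitary Shimura varieties I. Unramified local theory. Invent. Math. 184 (2011).

\bibitem[NT]{NT} Y.~Nakkajima, Y.~Taguchi, A generalization of the Chowla--Selberg formula. J. Reine Angew. Math. 419 (1991).

\bibitem[Oo]{Oo} F.~Oort, The isogeny class of a CM-type abelian variety is defined over a finite extension of the prime field. J. Pure Appl. Algebra 3 (1973).

\bibitem[OZ]{OZ} F.~Oort, T.~Zink, Families of $p$-divisible groups with constant Newton polygon. Doc. Math. 7 (2002).

\bibitem[RZ]{RZ} M.~Rapoport, T.~Zink, \emph{Period spaces for $p$-divisible groups}. Ann. of Math. Studies 141, 1996.

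\bibitem[Ra]{Ra} M.~Raynaud, Sch\'emas en groupes de type $(p,\dots,p)$. Bull. Soc. Math. France 102 (1974).

\bibitem[SW1]{SW1} P.~Scholze, J.~Weinstein, Moduli of $p$-divisible groups. Camb. J. Math. 1 (2013).

\bibitem[SW2]{SW2} P.~Scholze, J.~Weinstein, \emph{Berkeley lectures on $p$-adic geometry}. Ann. of Math. Studies 207, 2020.

\bibitem[VW]{VW} I.~Vollaard, T.~Wedhorn, The supersingular locus of the Shimura variety of $\textup{GU}(1,n-1)$ II. Invent. Math. 184 (2011).

\bibitem[Wa]{Wa} Z.~Wang, Diagonal cycles on shtukas and the adjoint $L$-function. arXiv:2607.25237.

\bibitem[We]{We} F.-T.~Wei, On Kronecker terms over global function fields. Invent. Math. 220 (2020).

\bibitem[X]{X} J.~Xiao, Endoscopic transfer for unitary Lie algebras. Preprint, 2018.

\bibitem[YY]{YY} T.~Yang, H.~Yin, CM fields of dihedral type and the Colmez conjecture. Manuscripta Math. 156 (2018).

\bibitem[YZ]{YZ} X.~Yuan, S.-W.~Zhang, On the averaged Colmez conjecture. Ann. of Math. 187 (2018).

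\bibitem[Y1]{Y1} Z.~Yun, Orbital integrals and Dedekind zeta functions. In \emph{The legacy of Srinivasa Ramanujan}, Ramanujan Math. Soc. Lect. Notes Ser. 20, 2013.

\bibitem[Y2]{Y2} Z.~Yun, The fundamental lemma of Jacquet and Rallis, with an appendix by J.~Gordon. Duke Math. J. 156 (2011).

\bibitem[Z]{Z} W.~Zhang, Weil representation and arithmetic fundamental lemma. Ann. of Math. 193 (2021).

\bibitem[Zh]{Zh} Z.~Zhang, Maximal parahoric arithmetic transfers, resolutions and modularity. Duke Math. J. 174 (2025).

\end{thebibliography}

\end{document}
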